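\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\bu}{\mathbf U}
\newcommand{\Ca}{\mathcal A}
\newcommand{\Cm}{\mathcal M}
\newcommand{\bvp}{\boldsymbol\varpi}
\newcommand{\tensor}{\otimes}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[A short proof of the path model for loop modules]{A short proof of the
path model for quantum loop modules of fundamental type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subl{I10}
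This note gives a short proof of the theorem of Greenstein and
Lamprou~\cite{GL} which describes, by Littelmann paths, the crystals of a
family of simple integrable modules of level zero over a quantised affine
algebra.

The prototype is the highest weight case. For $\lambda$ dominant, the simple
module of highest weight~$\lambda$ has a crystal basis~\cite{Ka1}. By theorems
of Joseph and Kashiwara~\cite{J,Ka3}, its crystal is the crystal~$B(\lambda)$
which Littelmann's root operators~\cite{Li} generate from the straight path
ending at~$\lambda$. Since $B(\lambda)$ is defined for every integral weight,
one may ask which module it describes when $\lambda$ has level zero.

\subl{I20}
Let $\mathfrak g$ be a finite dimensional simple complex Lie algebra, and fix
a fundamental weight~$\varpi_i$ and an integer $m>0$. Let $V(\bvp_{i;m})$ be
the finite dimensional simple module over the quantum loop algebra
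of~$\mathfrak g$ whose $i$th Drinfel'd polynomial is $1-u^m$, the others
being~$1$. Chari and Greenstein~\cite{CG} showed that its loop module
$\wh V(\bvp_{i;m})$ is a direct sum of $m$ simple modules
$\wh V(\bvp_{i;m})^{(k)}$, $0\le k<m$. These are the modules of
\emph{fundamental type}. The bases suited to them are the $z$-crystal bases
of~\cite{CG}, on which Kashiwara's operators act up to powers of a complex
number~$z$.

Path models for these modules were found by Greenstein~\cite{G} in type~$A$
with $i=1$, by Naito and Sagaki~\cite{NS1} for $m=1$, and in general
in~\cite{GL}. The proof in~\cite{GL} first redoes the rank one tensor product
calculation for $z$-crystal bases. It then uses the $R$-matrix and a major
index built from the energy function to distribute the basis among the simple
summands. Finally it writes down a map from the basis to paths in terms of the
energy function and checks that this map commutes with the root operators.

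Naito and Sagaki later identified the crystal of all Lakshmibai--Seshadri (LS)
paths of class~$m\varpi_i$ with that of an extremal weight module~\cite{NS2}.
In~\cite{NS3} they extended the combinatorial half of~\cite{GL} to all
dominant weights of~$\mathfrak g$. That work rests on a classification of the
connected components of the crystal of LS paths, obtained by analysing the
chains which define such paths. It does not treat the bases of the loop modules.

\subl{I30}
Let $\zeta$ be a primitive $m$th root of unity, let $\delta$ be the null root,
and let $0\le k<m$. We prove both main results of~\cite{GL}, for all
$\mathfrak g$, $i$, $m$ and~$k$.

\begin{thm}\label{thm1}
The module $\wh V(\bvp_{i;m})^{(k)}$ has a $\zeta$-crystal basis
$\wh B(\bvp_{i;m})^{(k)}$.
\end{thm}

\begin{thm}\label{thm2}
The crystal associated with $\wh B(\bvp_{i;m})^{(k)}$ is isomorphic to the
path crystal $B(m\varpi_i+k\delta)$.
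\end{thm}

The basis is the same as in~\cite{GL} (Remark~\ref{L20}). The proof has three
steps.
\begin{enumerate}
\item Over each simple root, a twist of the spectral parameter is undone by a
diagonal change of basis. So the ordinary tensor product theorem already
yields a $\zeta$-crystal basis of the whole loop module (Lemma~\ref{Z20}).
\item Up to scalars, every element of this basis is the residue of a monomial
in Kashiwara's operators applied to a highest weight vector. Such a vector
lies in a single simple summand, so the basis splits (Proposition~\ref{L20}).
\item We map paths to the basis, in the direction opposite to~\cite{GL}, by
forgetting their $\delta$-coordinate except at the endpoint. This map is
plainly a morphism. It is injective because the difference of the
$\delta$-coordinates of two paths with the same image is both convex and
concave (Lemma~\ref{M30}).
\end{enumerate}
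We need no computation with $R$-matrices, no energy function or major index,
and no analysis of chains or classification of components.

\subl{I40}
The results we quote are stated in~\ref{P40} and~\ref{M20}. Together with the
basic theory of crystal bases and root operators, they are all inputs
of~\cite{GL} as well. In particular, like~\cite{GL}, we take from~\cite{NS1}
the path model of the finite dimensional fundamental module, which amounts to
the case $m=1$, and we do not reprove it. No result of~\cite{GL}, \cite{NS2}
or~\cite{NS3} is used.

The devices in the first two steps are familiar in other settings: the first is
a change of gradation, and the second is the way crystal lattices are generated
in~\cite{Ka1}. The closest precedent for the third step is~\cite{NS3}, which
contains the conclusion of Proposition~\ref{M40}. Shifts of paths
along~$\delta$, and the monotonicity of the $\delta$-coefficients of the
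directions of an LS path, are tools of~\cite{NS3,NS4}. As we recall it, the
uniqueness part of the classification in~\cite{NS3} also transports such shifts
by monomials in the root operators. Our point is that this small part of the
method suffices by itself. The routine Lemmas~\ref{Z30} and~\ref{M50} have
counterparts in~\cite{GL} and are proved here for completeness.

\section{Notation and preliminaries}

\subl{P10}
Let $\wh{\mathfrak g}$ be the untwisted affine algebra of~$\mathfrak g$, with
simple roots~$\alpha_j$ and coroots~$\alpha_j^\vee$, $j\in\wh I=I\cup\{0\}$,
Weyl group~$\wh W$ and degree derivation~$\partial$. Extend the weights
of~$\mathfrak g$ by zero on $\partial$ and on the centre. They form a
lattice~$P_0$, and we set $\wh P_0=P_0\oplus\bz\delta$. Write
$\bar\mu=\mu-\partial(\mu)\delta$ for the projection of $\wh P_0\tensor\br$
onto $P_0\tensor\br$. We have
$$
\alpha_j^\vee(\delta)=0,\qquad \partial(\delta)=1,\qquad
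\partial(\alpha_j)=\delta_{j,0}.
$$
When weights are taken in~$P_0$, the role of $\alpha_j$ is played
by~$\bar\alpha_j$.

\subl{P20}
Let $\wh\bu_q$ be the quantised enveloping algebra of~$\wh{\mathfrak g}$
over~$\bc(q)$, and let $\bu_q$ be the quantum loop algebra, generated by $E_j$,
$F_j$, $K_j^{\pm1}$, $j\in\wh I$. It is graded by
$\deg E_j=-\deg F_j=\delta_{j,0}$. We use the coproduct
$$
\Delta E_j=E_j\tensor K_j^{-1}+1\tensor E_j,\qquad
\Delta F_j=F_j\tensor1+K_j\tensor F_j,\qquad \Delta K_j=K_j\tensor K_j.
$$
For each~$j$, the elements $E_j,F_j,K_j^{\pm1}$ generate a Hopf
subalgebra~$\bu_{q,j}$. All modules are integrable and of type~$1$.

Let $N$ be a finite dimensional $\bu_q$-module. For $a\in\bc(q)^\times$, the
twist $\phi_a^*N$ is the space~$N$ on which an element $X$ of degree~$d$ acts
as~$a^dX$. The loop module $\wh N=N\tensor\bc(q)[t,t^{-1}]$ is the
$\wh\bu_q$-module of level zero in which
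$X(w\tensor t^r)=Xw\tensor t^{r+d}$ and $N_\mu\tensor t^r$ has
weight~$\mu+r\delta$. The map $w\tensor t^r\mapsto a^{-r}w\tensor t^r$ is an
isomorphism
\begin{equation}\label{untwist}
\wh{\phi_a^*N}\cong\wh N.
\end{equation}

\subl{P30}
Crystals are normal, and their operators are written $e_j,f_j$. Morphisms
preserve weights and commute with these operators. Let $\Cm$ be the monoid of
monomials in the $e_j,f_j$, graded by $\deg e_j=-\deg f_j=\delta_{j,0}$. Write
$\Cm b$ for the set of non-zero elements $xb$, $x\in\Cm$. Since $e_jb=b'$ is
equivalent to $f_jb'=b$, the sets $\Cm b$ are the indecomposable components of
a crystal. A morphism~$\Theta$ maps $\Cm b$ onto $\Cm\,\Theta(b)$.

The \emph{affinisation} of a crystal~$B$ with weights in~$P_0$ consists of the
symbols $b\tensor t^r$, $b\in B$, $r\in\bz$, with
$$
\wt(b\tensor t^r)=\wt b+r\delta,\qquad
x(b\tensor t^r)=xb\tensor t^{r+\deg x}\quad(x\in\Cm),
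$$
where $0\tensor t^r=0$.

\subl{P40}
We use the following two facts about modules.

\smallskip
(A) (\cite[Theorem~5.17, Lemmas~4.10 and~4.11]{Ka2}; see also~\cite{AK}.)
For a suitable $a\in\bc(q)^\times$, the module $V=\phi_a^*V(\bvp_{i;1})$ has a
crystal basis $(L,B)$, and $B^{\tensor m}$ is indecomposable for every~$m>0$.

\smallskip
Let $b_\circ$ be the unique element of~$B$ of weight~$\varpi_i$, and let
$v\in L$ be a highest weight vector with residue~$b_\circ$. Put
$$
M=V\tensor\phi_\zeta^*V\tensor\cdots\tensor\phi_{\zeta^{m-1}}^*V,\qquad
w_n=v^{\tensor m}\tensor t^n\in\wh M\quad(n\in\bz).
$$

(B) (\cite{C}, \cite[Section~2]{CG}.) The module $M$ is simple and isomorphic
to $\phi_a^*V(\bvp_{i;m})$, so that $\wh M\cong\wh V(\bvp_{i;m})$
by~\eqref{untwist}. There is a decomposition into simple submodules
$$
\wh M=\bigoplus_{k=0}^{m-1}\wh M^{(k)},\qquad
w_n\in\wh M^{(k)}\quad\text{for }n\equiv k\pmod m.
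$$
The summand $\wh M^{(k)}$ is, by definition, the module
$\wh V(\bvp_{i;m})^{(k)}$.

\section{Two properties of $z$-crystal bases}

\subl{Z10}
Fix $j\in\wh I$. A vector $w$ of weight~$\mu$ in an integrable module is
uniquely a sum $w=\sum_sF_j^{(s)}w'_s$ over
$s\ge\max\{0,-\alpha_j^\vee(\mu)\}$, where $w'_s\in\ker E_j$ has weight
$\mu+s\alpha_j$. Kashiwara's operators are given by
$$
\tilde e_jw=\sum_{s\ge1}F_j^{(s-1)}w'_s,\qquad
\tilde f_jw=\sum_sF_j^{(s+1)}w'_s.
$$
They preserve submodules and commute with isomorphisms of $\bu_{q,j}$-modules.
Let $\Ca\subset\bc(q)$ be the local ring of functions regular at $q=0$.

\begin{defn}[{\cite[4.8]{CG}}]
Let $z\in\bc^\times$. A \emph{$z$-crystal basis} of a module~$N$ consists of a
free $\Ca$-submodule $L'$ with $L'\tensor_\Ca\bc(q)=N$ and a basis $B'$ of
$L'/qL'$, both compatible with the weight decomposition, such that for
all~$j\in\wh I$:
\begin{enumerate}
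\item $L'$ is stable under $\tilde e_j$ and $\tilde f_j$;
\item $\tilde e_j$ and $\tilde f_j$ map $B'$ into
$z^{\bz\delta_{j,0}}B'\cup\{0\}$;
\item for $b,b'\in B'$ and $r\in\bz$, the equalities
$\tilde e_jb=z^{r\delta_{j,0}}b'$ and $\tilde f_jb'=z^{-r\delta_{j,0}}b$ are
equivalent.
\end{enumerate}
\end{defn}

For $z=1$ this is a crystal basis. Dropping the powers of~$z$ turns
$\tilde e_j,\tilde f_j$ into operators $e_j,f_j$ on $B'\cup\{0\}$, and the
result is the \emph{associated crystal}. For $x\in\Cm$, let $\tilde x$ be the
corresponding product of Kashiwara's operators. Then
\begin{equation}\label{scalars}
\tilde xb\in z^{\bz}\,xb\qquad(b\in B').
\end{equation}

\subl{Z20}
The pair $(L,B)$ of~\ref{P40} gives a basis of~$M$ without any calculation in
the tensor product.

\begin{lem}
The pair $(L^{\tensor m},B^{\tensor m})$ is a $\zeta$-crystal basis of~$M$. Its
associated crystal is the tensor product crystal $B^{\tensor m}$.
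\end{lem}

\begin{proof}
By Kashiwara's tensor product theorem~\cite[Theorem~1]{Ka1}, this pair is a
crystal basis of $V^{\tensor m}$, with crystal $B^{\tensor m}$. For $j\ne0$
the modules $M$ and $V^{\tensor m}$ coincide over $\bu_{q,j}$, so only $j=0$
needs attention.

Let $T$ act on each weight space $V_\mu$ as the scalar
$\zeta^{\lfloor\alpha_0^\vee(\mu)/2\rfloor}$. Since $E_0$ raises and $F_0$
lowers $\alpha_0^\vee(\mu)$ by~$2$, we have $TE_0=\zeta E_0T$ and
$TF_0=\zeta^{-1}F_0T$. Thus $T^s\colon V\to\phi_{\zeta^s}^*V$ is an
isomorphism of $\bu_{q,0}$-modules, and so is
$$
1\tensor T\tensor\cdots\tensor T^{m-1}\colon V^{\tensor m}\longrightarrow M.
$$
This map intertwines the operators $\tilde e_0,\tilde f_0$ of the two modules.
It maps $L^{\tensor m}$ onto itself and multiplies each $b\in B^{\tensor m}$ by
some power~$\zeta^{n(b)}$. Hence the operators $\tilde e_0,\tilde f_0$ of~$M$
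preserve $L^{\tensor m}$ and annihilate the same elements of $B^{\tensor m}$ as
$e_0,f_0$. If $e_0b=b'\ne0$, they satisfy
$\tilde e_0b=\zeta^{n(b')-n(b)}b'$ and $\tilde f_0b'=\zeta^{n(b)-n(b')}b$.
\end{proof}

\subl{Z30}
Next we pass to loop modules.

\begin{lem}
Let $(L',B')$ be a $z$-crystal basis of a finite dimensional
$\bu_q$-module~$N$. Then $\bigoplus_rL'\tensor t^r$ and
$\{b\tensor t^r: b\in B',\,r\in\bz\}$ form a $z$-crystal basis of~$\wh N$. Its
associated crystal is the affinisation of that of~$B'$.
\end{lem}

\begin{proof}
If $w=\sum_sF_j^{(s)}w'_s$ as in~\ref{Z10}, then
$w\tensor t^r=\sum_sF_j^{(s)}(w'_s\tensor t^{r+s\delta_{j,0}})$. Therefore
$\tilde e_j(w\tensor t^r)=\tilde e_jw\tensor t^{r+\delta_{j,0}}$ and
$\tilde f_j(w\tensor t^r)=\tilde f_jw\tensor t^{r-\delta_{j,0}}$. Both claims
follow.
\end{proof}

\section{Bases of the simple summands of a loop module}

\subl{L10}
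By Lemmas~\ref{Z20} and~\ref{Z30}, the module $\wh M$ has a $\zeta$-crystal
basis $(\wh L,\wh B)$, where $\wh L=\bigoplus_rL^{\tensor m}\tensor t^r$ and
$\wh B$ is the affinisation of $B^{\tensor m}$. The residue of $w_n$ is
$b_n=b_\circ^{\tensor m}\tensor t^n$. Let $C_n=\Cm b_n$ be its component.

By~(A), every $b\in B^{\tensor m}$ has the form $xb_\circ^{\tensor m}$ with
$x\in\Cm$, and then $b\tensor t^r=xb_{r-\deg x}$. Hence
\begin{equation}\label{cover}
\wh B=\bigcup_{n\in\bz}C_n.
\end{equation}

\subl{L20}
For $0\le k<m$, set
$$
\wh L^{(k)}=\wh L\cap\wh M^{(k)},\qquad
\wh B^{(k)}=\wh B(\bvp_{i;m})^{(k)}=\bigcup_{n\equiv k\ (\mathrm{mod}\ m)}C_n.
$$

\begin{prop}[Theorem~\ref{thm1}]
The pair $(\wh L^{(k)},\wh B^{(k)})$ is a $\zeta$-crystal basis
of~$\wh M^{(k)}$, and $\wh B$ is the disjoint union of the~$\wh B^{(k)}$.
\end{prop}

\begin{proof}
For each $b\in\wh B$, use~\eqref{cover} to choose $x$ and $n$ with $b=xb_n$.
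By~\eqref{scalars}, multiplying $\tilde xw_n$ by a power of~$\zeta$ gives a
weight vector $G(b)\in\wh L$ with residue~$b$. The weight components
of~$\wh L$ are free of finite rank over~$\Ca$. So, by Nakayama's lemma, the
$G(b)$ form an $\Ca$-basis of~$\wh L$, and hence a $\bc(q)$-basis of~$\wh M$.

Each $G(b)$ lies in one of the summands $\wh M^{(k)}$, because $w_n$ does and
Kashiwara's operators preserve submodules. Consequently those $G(b)$ which lie
in $\wh M^{(k)}$ form a basis of $\wh M^{(k)}$ over~$\bc(q)$ and of
$\wh L^{(k)}$ over~$\Ca$. Thus
$$
\wh L/q\wh L=\bigoplus_{k=0}^{m-1}\wh L^{(k)}/q\wh L^{(k)},
$$
and each summand has as a basis the elements of~$\wh B$ which it contains.

The $k$th summand is stable under Kashiwara's operators and contains $b_n$ for
all $n\equiv k\pmod m$, so it contains $\wh B^{(k)}$. By~\eqref{cover}, every
other element of~$\wh B$ lies in another summand. So the $\wh B^{(k)}$
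partition~$\wh B$, and $\wh B^{(k)}$ is a basis of $\wh L^{(k)}/q\wh L^{(k)}$.
Conditions (1)--(3) of Definition~\ref{Z10} are inherited from
$(\wh L,\wh B)$.
\end{proof}

\begin{rem}
In~\cite{GL} the lattice is also $\wh L\cap\wh M^{(k)}$, and the basis is a
subset of~$\wh B$ singled out by a congruence on the major index. At most one
subset of~$\wh B$ spans $\wh L^{(k)}/q\wh L^{(k)}$, so that basis equals ours.
\end{rem}

\section{The path model}

\subl{M10}
Let $\wh{\mathbb P}$ be the set of continuous piecewise linear maps
$\pi\colon[0,1]\to\wh P_0\tensor\br$ with $\pi(0)=0$ and
$\wt\pi:=\pi(1)\in\wh P_0$. Given $\pi$ and $j\in\wh I$, put
$H(\tau)=\alpha_j^\vee(\pi(\tau))$ and $h=\min H$. Littelmann's root
operators~\cite[Section~1]{Li} are
\begin{align*}
(e_j\pi)(\tau)&=\pi(\tau)+\max\bigl\{0,\ h+1-\min_{[0,\tau]}H\bigr\}\,\alpha_j
&&\text{if }h\le-1,\\
(f_j\pi)(\tau)&=\pi(\tau)-\min\bigl\{1,\ \min_{[\tau,1]}H-h\bigr\}\,\alpha_j
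&&\text{if }H(1)-h\ge1,
\end{align*}
and are $0$ otherwise. They are quasi-inverse to each
other~\cite[Lemma~2.1]{Li}. The same formulae, with $\bar\alpha_j$ in place
of~$\alpha_j$, define root operators on the set $\mathbb P$ of paths in
$P_0\tensor\br$.

Let $\pi\mapsto\bar\pi$ be the pointwise projection
$\wh{\mathbb P}\to\mathbb P$, and let $F$ be a continuous piecewise linear real
function with $F(0)=0$ and $F(1)\in\bz$. The paths $\pi$, $\bar\pi$ and
$\pi+F\delta$ have the same functions~$H$. Therefore, for all $x\in\Cm$,
\begin{equation}\label{shift}
\overline{x\pi}=x\bar\pi,\qquad x(\pi+F\delta)=x\pi+F\delta,
\end{equation}
where $x$ annihilates either all three paths or none of them.

For $\lambda\in\wh P_0$, let $\pi_\lambda(\tau)=\tau\lambda$, and set
$B(\lambda)=\Cm\pi_\lambda\subset\wh{\mathbb P}$ and
$\bar B(\lambda)=\Cm\bar\pi_\lambda\subset\mathbb P$.

\subl{M20}
We use the following three facts about paths.

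\smallskip
(C) (\cite[Section~4]{Li}.) Every $\pi\in B(\lambda)$ is an LS path of
class~$\lambda$. In particular, the minima~$h$ are integers, the successive
velocities $\nu_1,\dots,\nu_r$ of~$\pi$ lie in $\wh W\lambda$, and each
$\nu_{s+1}-\nu_s$ is a sum of positive roots.

\smallskip
(D) (\cite[2.6, 2.7]{Li}.) On paths whose minima~$h$ are integers,
concatenation obeys the tensor product rule. Thus running through $m$ paths in
turn, each in time~$1/m$, is an injection
$\bar B(\varpi_i)^{\tensor m}\to\mathbb P$ which preserves weights and commutes
with the root operators.

\smallskip
(E) (\cite[Theorem~1 and Proposition~5.8]{NS1}.) There is an isomorphism of
crystals $B\cong\bar B(\varpi_i)$ sending $b_\circ$ to $\bar\pi_{\varpi_i}$.

\smallskip
The concatenation of $m$ copies of $\bar\pi_{\varpi_i}$ is
$\bar\pi_{m\varpi_i}$, and $B^{\tensor m}$ is indecomposable. So (D) and~(E)
allow us to identify
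\begin{equation}\label{ident}
B^{\tensor m}=\bar B(m\varpi_i),\qquad b_\circ^{\tensor m}=\bar\pi_{m\varpi_i}.
\end{equation}

\begin{rem}
On LS paths the operators above agree with those used in~\cite{GL}. Paths are
taken there up to reparametrisation, which makes no difference for
$\lambda=m\varpi_i+n\delta$. Indeed, all elements of $\wh W\lambda$ have
projections of the same non-zero length. So by~(C), distinct elements of
$B(\lambda)$ are never reparametrisations of each other, and the same holds
in~$\bar B(\lambda)$.
\end{rem}

\subl{M30}
The following lemma replaces the energy function.

\begin{lem}
Let $\lambda\in\wh P_0$. If $\pi$ and $\pi'=\pi+F\delta$ both lie in
$B(\lambda)$, then $F$ is linear.
\end{lem}

\begin{proof}
Since $\partial$ is non-negative on positive roots, (C) shows that the function
$\tau\mapsto\partial(\eta(\tau))$ is convex for every $\eta\in B(\lambda)$.
Choose $x\in\Cm$ with $x\pi=\pi_\lambda$. By~\eqref{shift}, the path
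$x\pi'=\pi_\lambda+F\delta$ lies in $B(\lambda)$. Hence
$\tau\,\partial(\lambda)+F(\tau)$ is convex, and so is~$F$. Exchanging $\pi$
and $\pi'$ shows that $-F$ is convex as well.
\end{proof}

\subl{M40}
We can now identify the components $C_n$ of~\ref{L10}.

\begin{prop}
For every $n\in\bz$, the map
$$
\Theta\colon B(m\varpi_i+n\delta)\longrightarrow\wh B,\qquad
\Theta(\pi)=\bar\pi\tensor t^{\partial(\pi(1))},
$$
is an isomorphism of crystals onto $C_n$.
\end{prop}

\begin{proof}
By~\eqref{shift} and~\eqref{ident}, the map $\Theta$ takes values in~$\wh B$.
It preserves weights. It commutes with $e_j$ and $f_j$ by~\eqref{shift},
because these operators change $\partial(\pi(1))$ by $\delta_{j,0}$ and
$-\delta_{j,0}$ respectively. It sends $\pi_{m\varpi_i+n\delta}$ to~$b_n$, so
its image is~$C_n$.

If $\Theta(\pi)=\Theta(\pi')$, then $\pi'=\pi+F\delta$ with $F(0)=F(1)=0$. By
Lemma~\ref{M30} the function $F$ is linear, so $F=0$.
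\end{proof}

\subl{M50}
It remains to see that $C_n$ depends only on the class of $n$ modulo~$m$.

\begin{lem}
One has $C_{n-m}=C_n$ for all $n\in\bz$.
\end{lem}

\begin{proof}
Let $\mu\in\wh P_0$, and suppose that $p=\alpha_j^\vee(\mu)\ge0$. Induction
on~$l$, using the formula for $f_j$ in~\ref{M10}, gives
$$
(f_j^l\pi_\mu)(\tau)=\tau\mu-\min\{p\tau,l\}\,\alpha_j\qquad(0\le l\le p).
$$
Hence $f_j^p\pi_\mu=\pi_{s_j\mu}$ and $B(s_j\mu)=B(\mu)$. If $p<0$, the last
equality follows by exchanging $\mu$ and $s_j\mu$. Thus $B(w\mu)=B(\mu)$ for
all $w\in\wh W$.

Now let $\lambda=m\varpi_i+n\delta$. The root $\delta-\alpha_i$ is real, and
its coroot agrees with $-\alpha_i^\vee$ on~$\wh P_0$. So
$$
s_{\delta-\alpha_i}s_i\lambda=s_{\delta-\alpha_i}(\lambda-m\alpha_i)
=\lambda-m\alpha_i-m(\delta-\alpha_i)=\lambda-m\delta.
$$
Therefore $B(\lambda-m\delta)=B(\lambda)$. Applying $\Theta$ gives the claim.
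\end{proof}

\begin{cor}[Theorem~\ref{thm2}]
For $0\le k<m$, the crystal associated with $\wh B(\bvp_{i;m})^{(k)}$ is
isomorphic to $B(m\varpi_i+k\delta)$, and in particular is indecomposable.
These $m$ crystals are the components of the affinisation of~$B^{\tensor m}$.
\end{cor}

\begin{proof}
By the lemma, $\wh B^{(k)}=C_k$. Now apply Propositions~\ref{M40}
and~\ref{L20}.
\end{proof}

\end{document}
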